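\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbb K}
\newcommand{\q}{\boldsymbol q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\slope}{sl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}
\title{Complete harmonic metrics for Higgs bundles in the Hitchin section over non-compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
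\maketitle

\begin{abstract}
Let $(\K_{X,n},\theta(\q))$ be a Higgs bundle in the Hitchin section over a non-compact Riemann surface $X$. To a Hermitian metric $h$ compatible with the real structure we attach a conformal metric $g_h$ on $X$, whose curvature is at least $-1$ when $h$ is harmonic. We call $h$ complete if $g_h$ is complete. In every rank, and with no condition on $\q$, we prove that there is exactly one complete harmonic metric as soon as there is any harmonic metric. This covers all hyperbolic $X$. On $\C$ and $\C^*$ we determine the tuples $\q$ which admit no harmonic metric. For bounded $\q$, the complete metric is the weakly dominant metric of Li and Mochizuki. Weak domination still characterizes it when $\q$ grows at a small exponential rate, but fails to do so in general, in every rank $n\geq3$.
\end{abstract}

\tableofcontents

\section{Introduction}

A Hermitian metric $h$ on a Higgs bundle $(E,\theta)$ over a Riemann surface $X$ is harmonic if it solves Hitchin's equation $F(h)+[\theta,\theta^{*h}]=0$. For compact $X$, existence and uniqueness are governed by stability \cite{Hit87,Sim88}. For non-compact $X$ there may be no solution or many, and one would like to single out one of them.

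Fix $n\geq2$ and a square root of the canonical bundle $K_X$. A tuple $\q=(q_2,\dots,q_n)$ with $q_j\in H^0(X,K_X^j)$ defines a Higgs bundle in the Hitchin section \cite{Hit92}:
\begin{equation}\label{normal}
\K_{X,n}=\bigoplus_{k=1}^nK_X^{(n+1-2k)/2},\qquad
\theta(\q)=\begin{pmatrix}0&q_2&\cdots&q_n\\1&0&\ddots&\vdots\\&\ddots&\ddots&q_2\\&&1&0\end{pmatrix}.
\end{equation}
Pairing the $k$-th summand with the $(n+1-k)$-th gives a non-degenerate symmetric form $C$, for which $\theta(\q)$ is self-adjoint. A Hermitian metric is \emph{compatible} if $C$ identifies $\K_{X,n}$ isometrically with its dual. Compatible harmonic metrics give equivariant harmonic maps to $SL(n,\mathbb R)/SO(n)$. Li and Mochizuki posed the following problem.

\begin{question}[{\cite[Question 1.1]{LM3}}]\label{Q}
Let $X$ be non-compact. For which $\q$ does $(\K_{X,n},\theta(\q))$ have a compatible harmonic metric? When it has one, is there a natural condition satisfied by exactly one of them?
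\end{question}

Suppose that $X$ is hyperbolic, with complete metric $g_X$ of curvature $-1$. Let $h_X$ be the diagonal harmonic metric of $(\K_{X,n},\theta(\boldsymbol 0))$ induced by $g_X$, and let $F_k$ be the sum of the first $k$ summands. One says that $h$ \emph{weakly dominates} $h_X$ if $\det(h|_{F_k})\leq\det(h_X|_{F_k})$ for $1\leq k<n$. Our starting point is the main theorem of \cite{LM3}.

\begin{thm}[{Li--Mochizuki \cite[Theorems 5.1 and 5.2]{LM3}}]\label{LM}
If $X$ is hyperbolic, some compatible harmonic metric of $(\K_{X,n},\theta(\q))$ weakly dominates $h_X$. If all $q_j$ are bounded with respect to $g_X$, it is unique and mutually bounded with $h_X$.
\end{thm}

They ask in \cite[\S1.4]{LM3} whether uniqueness holds without boundedness, and whether $\q\neq\boldsymbol0$ suffices for existence on $\C$ and $\C^*$.

\begin{rem}
The following cases of Question \ref{Q} were also known.
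\begin{enumerate}
\item For $n=2$, a distinguished solution is characterized by the completeness of a conformal metric \cite{Wan,WA,Li}. Li and Mochizuki \cite{LM1} extended this to $\q=(0,\dots,0,q_n)$, and Miyatake \cite{Miy} extended their theorem to subharmonic weights. These notions of completeness concern diagonal metrics, for which Hitchin's equation is a Toda system.
\item A compatible harmonic metric exists if $\theta(\q)$ has $n$ distinct eigenvalues at some point \cite{LM2}.
\item Fujioka \cite{Fuj} decided the existence of compatible harmonic metrics on $\C$ and $\C^*$ for $n=3$ and algebraic $\q$. He left open the higher ranks, and whether a harmonic metric can exist when no compatible one does.
\end{enumerate}
\end{rem}

We answer both parts of Question \ref{Q}, for all $n$, $X$ and $\q$.

\subsection{Complete harmonic metrics}

In a local coordinate write $\theta(\q)=f\,dz$. A small trace-free self-adjoint perturbation of $f(x)$ can be brought back to the shape \eqref{normal} by a complex orthogonal conjugation. We measure how large the perturbation may be.

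\begin{df}\label{defcomplete}
Let $h$ be compatible and $x\in X$. Let $B_\rho$ be the set of trace-free $C$-self-adjoint endomorphisms $\eta$ of the fibre at $x$ with Hilbert--Schmidt norm $|\eta|_h<\rho$. Let $\delta_h(x)$ be the supremum of those $\rho$ for which there is a holomorphic map $k:B_\rho\to O(C)$ such that $k(0)=1$ and every $k(\eta)^{-1}(f(x)+\eta)k(\eta)$ has the shape \eqref{normal}. We set
\[
g_h=4\delta_h^2\,|dz|^2,
\]
and we call $h$ \emph{complete} if $g_h$ is complete.
\end{df}

Here $g_h$ is a continuous conformal metric, independent of the coordinate. For $n=2$ and $h=\diag(h_1,h_2)$ one finds $\delta_h^2=h_2/h_1$, so we recover the classical notion. We also recover the complete solution of \cite{LM1}; see Remark \ref{cyclic}.

\begin{thm}[Theorems \ref{unique} and \ref{hyperbolic}]\label{A}
On any non-compact $X$, the Higgs bundle $(\K_{X,n},\theta(\q))$ has at most one complete harmonic metric. If $X$ is hyperbolic, it has one for every $\q$. This metric $h^c$ satisfies $g_{h^c}\geq g_X$ and weakly dominates $h_X$.
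\end{thm}

Thus $h^c$ is the metric of Theorem \ref{LM} when $\q$ is bounded. The main step is Theorem \ref{curvature}: \emph{for every compatible harmonic metric $h$, the curvature of $g_h$ is at least $-1$}, however large $\q$ is. The reason is that $\delta_h$ is the boundary distance of a Stein Riemann domain, so that $-\log\delta_h$ comes from a plurisubharmonic function.

\subsection{Harmonic metrics over $\C$ and $\C^*$}

Let $X=\C$ or $\C^*$, and set $P(z,\lambda)=\det(\lambda-f(z))$.

\begin{df}\label{defexc}
We call $\q$ \emph{exceptional} in the following two cases.
\begin{enumerate}
\item $X=\C^*$, each $q_j$ is a constant multiple of $(dz/z)^j$, and $P$ has a multiple root.
\item $X=\C$, each $q_j$ is polynomial, and $P=Q^2R$ for some $Q,R\in\C[z][\lambda]$, monic in $\lambda$, with $\deg_\lambda Q\geq1$ and
\begin{equation}\label{degreesum}
\sum_{\alpha,\beta}\max\{\deg(\alpha-\beta),-1\}\leq0 .
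\end{equation}
Here $\alpha$ runs over the roots of $Q$ and $\beta$ over those of $QR$, with multiplicity. They are regarded as Puiseux series at $z=\infty$, and $\deg0=-\infty$.
\end{enumerate}
\end{df}

\begin{thm}[Propositions \ref{nonexist} and \ref{exist}]\label{B}
Let $X=\C$ or $\C^*$. If $\q$ is exceptional, $(\K_{X,n},\theta(\q))$ has no harmonic metric, compatible or not. Otherwise it has a complete harmonic metric.
\end{thm}

In particular, a solution exists whenever some $q_j$ has an essential singularity. As an example on $\C$, take $n\geq3$ and $P=(\lambda-a)^{n-1}(\lambda+(n-1)a)$ with $a$ entire. Then $\q$ is exceptional exactly when $a$ is a polynomial of degree at most $n-2$. For $n=3$ and polynomial $a$, this is Fujioka's condition.

\subsection{Weakly dominant harmonic metrics}

The uniqueness in Theorem \ref{LM} extends well beyond bounded differentials, but not to all differentials. Let $r$ be the $g_X$-distance from a base point.

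\begin{thm}[Theorems \ref{growth} and \ref{counter}]\label{Cthm}
Let $n\geq3$.
\begin{enumerate}
\item If $X$ is hyperbolic and $|q_j|_{g_X}=o(e^{jr/(n-2)})$ as $r\to\infty$ for all $j$, then $h^c$ is the only compatible harmonic metric which weakly dominates $h_X$.
\item For each $\epsilon>0$ there is a tuple $\q$ on the unit disk, with $|q_j|_{g_X}=O(\exp(r^{1+\epsilon}))$, for which at least two compatible harmonic metrics weakly dominate $h_X$.
\end{enumerate}
\end{thm}

\subsection{Further questions}

1. We do not determine the exact threshold between the two growth rates in Theorem \ref{Cthm}.

2. Definition \ref{defcomplete} has an analogue for every split real group. We treat only $SL(n,\mathbb R)$.

\subsection*{Organization}
Known results are collected in \S\ref{S2}. We prove the curvature estimate in \S\ref{S3} and uniqueness in \S\ref{S4}. Hyperbolic surfaces are treated in \S\ref{S5}, and $\C$ and $\C^*$ in \S\ref{S6}. The examples of non-uniqueness are in \S\ref{S7}.

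\section{Preliminaries on harmonic metrics}\label{S2}

\subsection{Notation}

From now on $X$ is connected and non-compact, and $E=\K_{X,n}$. In a coordinate $z$ we put $\triangle=\partial_z\partial_{\bar z}$, and we identify a conformal metric $g|dz|^2$ with the function $g$. The letter $c$ denotes positive constants which may change from line to line, and $c_n$ denotes such constants depending only on $n$.

We use the frame $e_k=(dz)^{(n+1-2k)/2}$, defined up to a common sign, and put $W_k=e_1\wedge\dots\wedge e_k$. Then $f^{k-1}e_1\equiv e_k$ modulo $F_{k-1}$. Hence $e_1$ is a cyclic vector, and
\begin{equation}\label{moments}
C(f^le_1,e_1)=0\quad(0\leq l<n-1),\qquad C(f^{n-1}e_1,e_1)=1 .
\end{equation}
An endomorphism is \emph{regular} if it has a cyclic vector, or equivalently if its eigenspaces are lines.

Compatible metrics have determinant $1$. If $h$ and $h'=hs$ are compatible, then $s$ is $C$-orthogonal and every $hs^t$ $(t\in\mathbb R)$ is compatible \cite[\S2.1]{LM2}.

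\subsection{Dirichlet problem and convergence}\label{dirichlet}

We use the following three facts.
\begin{itemize}
\item On a relatively compact smooth domain, a Higgs bundle has a unique harmonic metric with given boundary values (\cite{Don}, \cite[Proposition 2.1]{LM3}). For $(E,\theta(\q))$, uniqueness shows that compatible boundary values give a compatible solution.
\item A sequence of compatible harmonic metrics on an exhaustion of $X$ which is locally uniformly bounded above has a subsequence converging smoothly to a compatible harmonic metric \cite[Proposition 2.4]{LM3}. The lower bound needed there follows from $\det=1$.
\item On a holomorphic bundle, two metrics $h$ and $h'=hs$ satisfy $\triangle\log\tr s\geq-c(|F(h)|_h+|F(h')|_{h'})$ \cite[Lemma 3.1]{Sim88}.
\end{itemize}

\subsection{Differential inequalities}

If $h$ and $hs$ are harmonic, then by \cite[Lemma 3.1]{Sim88},
\begin{equation}\label{trs}
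\triangle\tr s\geq\bigl|[f,s]s^{-1/2}\bigr|_h^2 .
\end{equation}
Let $h$ be harmonic, let $\pi$ be the orthogonal projection onto a holomorphic subbundle $F$, and let $w$ be a local holomorphic frame of $\det F$. The curvature formula for subbundles gives
\begin{equation}\label{CW}
\triangle\log|w|_h^2\geq\tr\bigl(\pi[f,f^{*h}]\bigr)=|\pi f(1-\pi)|_h^2-|(1-\pi)f\pi|_h^2 .
\end{equation}
We need Simpson's main estimate \cite{Sim90} in a form which allows a boundary.

\begin{lem}\label{simpson}
Let $h$ be harmonic on a domain $Y\subset\C$ and continuous up to $\partial Y$. Let $D$ be a disk of radius $\ell$ centred at $x\in Y$. Suppose that the eigenvalues of $f$ have modulus at most $M$ on $D\cap Y$, and that $|f|_h\leq M$ on $D\cap\partial Y$. Then $|f|_h(x)\leq c_n(M+\ell^{-1})$.
\end{lem}
\begin{proof}
Simpson's inequality reads $\triangle\log|f|_h^2\geq|[f,f^{*h}]|_h^2/|f|_h^2$. The right side is at least $c_n|f|_h^2$ where $|f|_h/M$ exceeds a constant depending on $n$. Put $b=a\ell^2(\ell^2-|z-x|^2)^{-2}$, so that $\triangle\log b=2b/a$. Take for $a$ a large multiple of $(1+M\ell)^2$. Then $\log(|f|_h^2/b)$ is subharmonic where it is positive, and it is negative near $\partial(D\cap Y)$. Hence $|f|_h^2\leq b$.
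\end{proof}

\section{The boundary distance and a curvature estimate}\label{S3}

\subsection{A Riemann domain}

Equip $V=\C^n$ with the form $C(e_k,e_l)=\delta_{k+l,n+1}$ and the standard Hermitian metric $h_{\rm st}$, which is compatible. The corresponding adjoints $A^\dagger$ and $A^*$ commute. Put $G=O(V,C)$ and
\[
\fg=\{A\mid A^\dagger=-A\},\qquad \fp=\{A\mid A^\dagger=A,\ \tr A=0\}.
\]
The compatible metrics are those of the form $|kv|^2$ with $k\in G$. Let $\cS\subset\fp$ be the affine space of matrices of the shape \eqref{normal}. The coefficients of the characteristic polynomial are global coordinates on $\cS$. Consider
\[
p:\cM=G\times\cS\longrightarrow\fp,\qquad p(k,f)=kfk^{-1}=kfk^\dagger .
\]
It is equivariant for left multiplication on $G$ and conjugation on $\fp$. The following transversality goes back to Kostant and Rallis \cite{KR}.

\begin{lem}
The map $p$ is a local biholomorphism.
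\end{lem}
\begin{proof}
Both sides have dimension $n(n+1)/2-1$. Suppose that $[\xi,f]+\dot f=0$, with $\xi\in\fg$ and $\dot f$ tangent to $\cS$. The characteristic polynomial is then stationary along $\dot f$, so $\dot f=0$. Thus $\xi$ commutes with the regular matrix $f$, and is a polynomial in $f$. Hence $\xi^\dagger=\xi$, so $\xi=0$.
\end{proof}

A \emph{section} will mean a holomorphic section of $p$ over an open subset of $\fp$. Two sections over a connected set which agree at one point coincide. For $m\in\cM$, let $\delta(m)$ be the radius of the largest open ball centred at $p(m)$ carrying a section $\sigma_m$ through $m$. It is finite because $0\notin p(\cM)$. It is continuous because $|\delta(m)-\delta(m')|\leq|p(m)-p(m')|$ for $m'$ near $m$. It is invariant under $G\cap U(n)$.

The next lemma is a case of the classical theorem on the boundary distance of a Stein Riemann domain. We recall the argument of Hartogs and Cartan--Thullen \cite{CT}.

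\begin{lem}\label{psh}
The function $-\log\delta$ is plurisubharmonic on $\cM$.
\end{lem}
\begin{proof}
View $\cM$ as a closed algebraic subset of a vector space. Expand $\sigma_m(p(m)+\eta)=\sum_l\sigma_l(m;\eta)$ in homogeneous polynomials in $\eta$. Each term is holomorphic in $m$. On any ball where the series converges, its sum is a section, by the identity theorem. Therefore
\[
-\log\delta(m)=\limsup_{l\to\infty}\frac1l\log\max_{|\eta|=1}|\sigma_l(m;\eta)| .
\]
The functions on the right are plurisubharmonic, and locally uniformly bounded above by Cauchy's estimates. By Fatou's lemma, the continuous function $-\log\delta$ satisfies the sub-mean value inequality on holomorphic disks.
\end{proof}

Invariance under $G$ gives information on a nearest boundary point.

\begin{lem}\label{nearest}
Let $m\in\cM$ and $\phi=p(m)$. There is $\eta\in\fp$ with $|\eta|=\delta(m)$ such that
\begin{enumerate}
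\item $\delta(km)\leq|k\eta k^{-1}|$ for all $k\in G$;
\item $\bigl\langle[[\phi,\phi^*],\eta],\eta\bigr\rangle\leq2|\eta|^4$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B$ be the ball of radius $\delta(m)$ about $\phi$. Suppose that $\sigma_m$ extended to a small ball about each point of $\partial B$. A non-empty intersection of two such balls is convex and meets $B$. So the extensions would glue to a section over a ball larger than $B$, which is impossible. Hence there is $\eta$ with $|\eta|=\delta(m)$ and the following property:
\begin{quote}
$(*)$\quad No convex open set containing $\phi$ and $\phi+\eta$ carries a section through $m$.
\end{quote}
If $\sigma$ is a section through $km$ over a ball $B'$, then $\psi\mapsto k^{-1}\sigma(k\psi k^{-1})$ is a section through $m$ over the convex set $k^{-1}B'k$. By $(*)$, we have $k(\phi+\eta)k^{-1}\notin B'$. Taking $\sigma=\sigma_{km}$ proves the first claim.

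For $k$ near $1$, the section $\sigma_m$ also passes through $km$. Taking $\sigma=\sigma_m$, we get
\[
|k(\phi+\eta)k^{-1}-\phi|\geq|\eta|,
\]
with equality at $k=1$. Differentiate in the directions $\xi$ and $\sqrt{-1}\xi$, where $\xi\in\fg$. This gives $\tr\bigl(\xi[\phi+\eta,\eta^*]\bigr)=0$. The commutator lies in $\fg$, on which the trace form is non-degenerate. Thus $[\phi,\eta^*]=-[\eta,\eta^*]$, and
\[
\bigl\langle[[\phi,\phi^*],\eta],\eta\bigr\rangle=|[\phi^*,\eta]|^2-|[\phi,\eta]|^2\leq|[\eta,\eta^*]|^2=2|\eta\eta^*|^2-2|\eta^2|^2\leq2|\eta|^4 .\qedhere
\]
\end{proof}

\subsection{The metric $g_h$}

If $h(v,v)=|kv|^2$ at $x$, with $k\in G$, then $\delta_h(x)=\delta(k,f(x))$ by equivariance. So $\delta_h$ is positive and continuous. The fields of the shape \eqref{normal} form a subset of $\operatorname{End}(E_x)\otimes K_{X,x}$ which does not depend on $z$. Hence $g_h$ does not depend on $z$ either.

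\begin{lem}\label{basic}
The following hold at each point, for compatible metrics $h$ and $h'=hs$.
\begin{enumerate}
\item If $a^{-1}h\leq h'\leq ah$, then $a^{-1}\delta_h\leq\delta_{h'}\leq a\delta_h$.
\item Every $C$-self-adjoint $f'$ with $|f'-f|_h<\delta_h$ is regular.
\item The function $t\mapsto\log\delta_{hs^t}$ is concave.
\item $\delta_h\geq c_n|e_1|_h^{-2}|f|_h^{2-n}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The two norms on $\fp$ differ by a factor of at most $a$.

(2) The trace-free part of $f'$ is at least as close to $f$ as $f'$ is. So it is conjugate to an element of $\cS$.

(3) We have $\delta_{hs^t}=\delta(e^{tY/2}k,f)$, where $Y=k(\log s)k^{-1}\in\fg$ is Hermitian. For complex $t$, the logarithm of the right side is superharmonic by Lemma \ref{psh}. It is independent of $\operatorname{Im}t$ by unitary invariance, so it is concave in $\operatorname{Re}t$.

(4) Both sides scale alike under a change of coordinate, so assume $|f|_h=1$. Then $f$ lies in a compact subset of $\cS$ depending only on $n$, and $\delta_{h_{\rm st}}\geq c_n$. Each $e_k$ is a combination of the vectors $f^le_1$ with bounded coefficients. Hence $h\leq ah_{\rm st}$ with $a=c_n|e_1|_h^2$. Passing to dual metrics gives $h\geq a^{-1}h_{\rm st}$, by compatibility. Now apply (1).
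\end{proof}

\subsection{The curvature estimate}

\begin{thm}\label{curvature}
If $h$ is a compatible harmonic metric of $(E,\theta(\q))$, then $g_h$ has curvature at least $-1$. That is, $\triangle\log g_h\leq g_h/2$ in the sense of distributions.
\end{thm}
\begin{proof}
Fix a point, and translate the coordinate so that it is $z=0$. There is a holomorphic $G$-valued map $\gamma$ near $0$ such that
\[
h(v,v)=|e^{Y/2}\gamma v|^2,\qquad Y=Y^*\in\fg,\qquad Y(z)=|z|^2A+O(|z|^3).
\]
Indeed, a constant $\gamma$ gives $Y(0)=0$. Factors $\exp(z\xi_1)$ and $\exp(z^2\xi_2)$ with $\xi_i\in\fg$ then remove the terms in $z,\bar z$ and in $z^2,\bar z^2$. Put $m(z)=(\gamma(z),f(z))$ and $\phi(z)=p(m(z))$. Both are holomorphic. In the new frame, Hitchin's equation is $\partial_{\bar z}(e^{-Y}\partial_ze^Y)=[\phi,e^{-Y}\phi^*e^Y]$. At $0$ it says $A=[\phi(0),\phi(0)^*]$. Thus
\[
Y(z)=|z|^2[\phi(z),\phi(z)^*]+O(|z|^3).
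\]
For each $z$, choose $\eta$ by applying Lemma \ref{nearest} to $m(z)$. We obtain
\[
\delta_h(z)^2=\delta\bigl(e^{Y/2}m(z)\bigr)^2\leq\langle e^{\operatorname{ad}Y}\eta,\eta\rangle\leq|\eta|^2\bigl(1+2|z|^2|\eta|^2+O(|z|^3)\bigr).
\]
The error is uniform in the choice of $\eta$. Since $|\eta|=\delta(m(z))$ tends to $\delta(m(0))=\delta_h(0)$,
\[
\log\delta_h(z)^2\leq\log\delta(m(z))^2+2\delta_h(0)^2|z|^2+o(|z|^2).
\]
The first term on the right is superharmonic by Lemma \ref{psh}. So the mean of $\log\delta_h^2$ over $|z|=\rho$ is at most
\[
\log\delta_h(0)^2+2\delta_h(0)^2\rho^2+o(\rho^2).
\]
This holds at every point. On an open set where $2\delta_h^2$ is less than a constant $a$, the function $a|z|^2-\log\delta_h^2$ therefore has the local sub-mean value property, and is subharmonic. As $\delta_h$ is continuous, it follows that $\triangle\log\delta_h^2\leq2\delta_h^2$.
\end{proof}

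If $X$ is hyperbolic, put $g_*=g_X$. If $X=\C$ or $\C^*$, let $g_*$ be a smooth metric equal to $|dz|^2/(|z|\log|z|)^2$ near the ends. In both cases $g_*$ is complete, with bounded curvature.

\begin{cor}\label{schwarz}
A complete harmonic metric $h$ satisfies $g_h\geq cg_*$ for some $c>0$. If $X$ is hyperbolic, then $g_h\geq g_X$.
\end{cor}
\begin{proof}
We first smooth $g_h$; a similar step appears in \cite{Miy}. Given $\epsilon>0$, choose a smooth metric $g_1$ with $g_h<g_1<e^\epsilon g_h$. As $X$ is non-compact, there is a smooth metric $g_2$ with $\triangle\log g_2=g_1/2$. By Theorem \ref{curvature}, $u=\log(g_2/g_h)$ is continuous and strictly subharmonic. Richberg's theorem \cite{Ric} gives a smooth subharmonic $u'$ with $|u'-u|<\epsilon$. Then $g=g_2e^{-u'}$ satisfies $e^{-\epsilon}g_h\leq g\leq e^\epsilon g_h$. It is complete, with curvature at least $-e^{2\epsilon}$.

By Yau's Schwarz lemma \cite{Yau}, a smooth complete conformal metric of curvature at least $-a<0$ on a hyperbolic surface $Y$ is at least $g_Y/a$. For hyperbolic $X$ we get $g_h\geq e^{-3\epsilon}g_X$, and we let $\epsilon\to0$. Otherwise take $Y=X\setminus\{1,2\}$, and modify $g$ near the two removed points so that it equals $g_Y$ there. The result is complete on $Y$, with curvature bounded below. Hence $g_h\geq cg_Y$ near the ends of $X$, where $g_Y$ is comparable with $g_*$.
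\end{proof}

\section{Uniqueness of complete harmonic metrics}\label{S4}

\subsection{Statement}

\begin{thm}\label{unique}
For any $X$ and $\q$, the Higgs bundle $(E,\theta(\q))$ has at most one complete harmonic metric.
\end{thm}

\subsection{An estimate}

As in \cite[\S4.3]{LM3}, we cut the spectrum of $s$ at a gap and use the regularity of $f$. Working with the midpoint metric makes the estimate independent of the size of $f$, and superlinear in $s$.

\begin{lem}\label{gap}
Let $h$ and $hs$ be compatible. Put $\hat h=hs^{1/2}$ and $\epsilon=4^{-n}$. Then
\[
\bigl|[f,s]s^{-1/2}\bigr|_h^2\geq c_n\,\delta_{\hat h}^2\,(\tr s-n)^{1+\epsilon}.
\]
\end{lem}
\begin{proof}
Let $e^{x_1}\geq\dots\geq e^{x_n}$ be the eigenvalues of $s$, so that $x_{n+1-a}=-x_a$. We may assume $x_1>0$. Let $(f_{ab})$ be the matrix of $f$ in an $\hat h$-orthonormal eigenbasis. Then
\begin{equation}\label{weights}
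\bigl|[f,s]s^{-1/2}\bigr|_h^2=\sum_{a,b}(e^{x_a}-e^{x_b})^2e^{-(x_a+x_b)/2}|f_{ab}|^2 .
\end{equation}
Let $k$ be the least index with $x_k-x_{k+1}\geq4^k\epsilon x_1$. It exists, since otherwise $x_1-x_n<x_1/3$. By minimality, $x_1-x_k\leq(4^k-4)\epsilon x_1/3$. Hence
\[
x_k>0,\qquad x_k+\tfrac12(x_k-x_{k+1})\geq(1+\epsilon)x_1 .
\]
Call $(a,b)$ crossing if exactly one of $a,b$ is at most $k$. The coefficient in \eqref{weights} is symmetric in $a,b$, and for $a\leq k<b$ it equals
\[
e^{x_a+(x_a-x_b)/2}(1-e^{x_b-x_a})^2\geq e^{(1+\epsilon)x_1}(1-e^{-\epsilon x_1})^2\geq c_n(\tr s-n)^{1+\epsilon}.
\]
For the last step, use $\tr s-n\leq\frac n2e^{x_1}(1-e^{-x_1})^2$ and $1-e^{-\epsilon x_1}\geq\epsilon(1-e^{-x_1})$.

Let $V_+$, $V_-$ and $V_0$ be spanned by the first $k$, the last $k$, and the remaining eigenvectors. Since $s$ is $C$-orthogonal, taking $C$-adjoints exchanges the projections onto $V_+$ and $V_-$, and fixes the projection onto $V_0$. So the block diagonal part $f'$ of $f$ is self-adjoint, and its blocks on $V_+$ and $V_-$ are transposes of each other. These blocks have the same eigenvalues, so $f'$ is not regular. The blocks of $f$ between $V_0$ and $V_-$ are transposes of those between $V_0$ and $V_+$. Lemma \ref{basic}(2) now gives
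\[
\delta_{\hat h}^2\leq|f-f'|_{\hat h}^2\leq2\sum_{(a,b)\text{ crossing}}|f_{ab}|^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{unique}}

Let $h$ and $h'=hs$ be complete harmonic metrics, and put $u=\tr s-n\geq0$. By Lemma \ref{basic}(3) and Corollary \ref{schwarz},
\[
g_{\hat h}\geq(g_hg_{h'})^{1/2}\geq cg_* .
\]
By \eqref{trs} and Lemma \ref{gap}, $\triangle u\geq cg_*u^{1+\epsilon}$ on $X$. On a complete surface with curvature bounded below, a non-negative solution of this inequality vanishes, by the Cheng--Yau maximum principle \cite{CY}. (One applies the Omori--Yau principle at the infimum of $(1+u)^{-\epsilon/2}$.) Thus $\tr s=n$. Since $\det s=1$, we get $s=1$.\qed

\begin{rem}\label{cyclic}
Let $\q=(0,\dots,0,q_n)$, and let $h$ be a complete harmonic metric. Put $\zeta=e^{2\pi\sqrt{-1}/n}$ and $d=\diag(\zeta^{(n+1-2l)/2})_l\in G$, so that $\zeta dfd^{-1}=f$. The automorphism $(k,f')\mapsto(kd^{-1},\zeta df'd^{-1})$ of $\cM$ covers multiplication by $\zeta$, so it preserves $\delta$. By uniqueness, $h$ is $d$-invariant, that is, $h=\diag(h_1,\dots,h_n)$.

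Now multiply the $l$-th and $(n-l)$-th subdiagonal entries of $f$ by $t\in(0,1]$. This path lifts to $\cM$ by diagonal elements of $G$ which diverge as $t\to0$. Hence $\delta_h^2\leq2h_{l+1}/h_l$, and all the metrics $h_{l+1}/h_l$ are complete. So $h$ is the complete solution of \cite{LM1}.
\end{rem}

\section{The hyperbolic case}\label{S5}

\subsection{Existence for arbitrary differentials}

Let $X$ be hyperbolic, and let $X_1\subset X_2\subset\cdots$ be an exhaustion by relatively compact smooth domains. Since $g_{X_i}\geq g_X$, the tuple $\q$ is bounded with respect to $g_{X_i}$. Let $h_i$ be the harmonic metric on $X_i$ given by Theorem \ref{LM}.

\begin{thm}\label{hyperbolic}
The sequence $h_i$ converges smoothly on compact sets to a complete harmonic metric $h^c$. It satisfies $g_{h^c}\geq g_X$ and weakly dominates $h_X$.
\end{thm}
\begin{proof}
As $h_i$ is mutually bounded with $h_{X_i}$, Lemma \ref{basic}(4) gives $g_{h_i}\geq c(i)g_{X_i}$ for some $c(i)>0$. So $h_i$ is complete on $X_i$. Corollary \ref{schwarz} improves this to the uniform bound
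\[
g_{h_i}\geq g_{X_i}\geq g_X .
\]
Also $h_i$ weakly dominates $h_{X_i}$, and hence $h_X$. In particular $|e_1|_{h_i}$ is locally uniformly bounded. So is $|f|_{h_i}$, by Lemma \ref{simpson}. Since $e_1$ is cyclic, the $h_i$ are locally uniformly bounded above. By \S\ref{dirichlet}, every subsequence has a convergent subsequence. Any limit $h$ weakly dominates $h_X$ and satisfies $g_h\geq g_X$, so it is complete. By Theorem \ref{unique}, all the limits coincide.
\end{proof}

The construction of $g_h$ is local. Therefore $h^c$ is compatible with pull back by coverings, and is invariant under the automorphisms of $(X,\q)$.

\subsection{Uniqueness of weakly dominant metrics}

\begin{thm}\label{growth}
Let $X$ be hyperbolic, $n\geq3$, and $|q_j|_{g_X}=o(e^{jr/(n-2)})$ for all $j$. If a compatible harmonic metric $h$ satisfies $h|_{F_1}\leq c\,h_X|_{F_1}$ for some $c>0$, then $h=h^c$.
\end{thm}
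\begin{proof}
The hypotheses pass to the universal covering, so assume that $X$ is the unit disk $\D$. There $e^r$ is comparable with $(1-|z|)^{-1}$. Apply Lemma \ref{simpson} on disks of radius $(1-|z|)/2$. Together with the bound on $h|_{F_1}$, it gives
\[
|f|_h=o\bigl((1-|z|)^{-1-\frac1{n-2}}\bigr),\qquad |e_1|_h^{-2}\geq c(1-|z|)^{1-n}.
\]
By Lemma \ref{basic}(4), $g_h(z)\to\infty$ as $|z|\to1$.

Let $g_\rho$ be the hyperbolic metric of $\{|z|<\rho\}$, where $\rho>1$. The set $\{g_\rho>g_h\}$ is relatively compact in $\D$. On it, $\log(g_\rho/g_h)$ is subharmonic by Theorem \ref{curvature}. So the set is empty. Letting $\rho\to1$ gives $g_h\geq g_\D$. Thus $h$ is complete, and Theorem \ref{unique} applies.
\end{proof}

\section{The parabolic case}\label{S6}

\subsection{Preliminary from linear algebra}\label{linalg}

Let $f\in\cS$ have characteristic polynomial $Q^2R$, with $Q,R$ monic and $j=\deg Q\geq1$. Set
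\[
S=\ker Q(f),\qquad N=\operatorname{im}Q(f).
\]
Then $\dim S=j$, the space $N$ is the $C$-orthogonal of $S$, and $S\subset N$. The map $(QR)(f)$ induces an isomorphism $V/N\to S$. For any Hermitian metric $h$, let $\cD_Q(h)>0$ be the modulus of its determinant in orthonormal bases.

Suppose that $h$ is compatible. Then $C$ identifies $S$ isometrically with the dual of $V/N$. By \eqref{moments}, the matrix $C((QR)(f)f^ae_1,f^be_1)$, $0\leq a,b<j$, has determinant $\pm1$. Hence, for the quotient metric,
\begin{equation}\label{quotient}
|W_j|^2_{h,V/N}=\cD_Q(h)^{-1}.
\end{equation}
In the rest of this section, $\alpha$ runs over the roots of $Q$ and $\beta$ over those of $QR$, with multiplicity.

\begin{prop}\label{lower}
If $h$ is compatible, then $\cD_Q(h)\geq c_n\prod_{\alpha,\beta}\max\{|\alpha-\beta|,\delta_h\}$.
\end{prop}
\begin{proof}
We use only the property of $\delta_h$ in Lemma \ref{basic}(2). Both sides are homogeneous of degree $j(n-j)$ in $(f,\delta_h)$, so we may rescale and assume $\delta_h=1$.

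Let $\mathcal L$ be the vector space of self-adjoint endomorphisms which preserve $S$, and hence $N$. For $f'\in\mathcal L$, let $Q_{f'}$ and $R_{f'}$ be its characteristic polynomials on $S$ and $N/S$. Its characteristic polynomial on $V/N$ is also $Q_{f'}$. By Cayley--Hamilton, $(Q_{f'}R_{f'})(f')$ induces a map $V/N\to S$. Let $D(f')$ be its determinant in fixed orthonormal bases. This is a polynomial on $\mathcal L$ of degree $j(n-j)$, and it is non-zero at regular elements. If $|f'-f|_h\leq1$, the polynomial $t\mapsto D(f+t(f'-f))$ thus has no zero in $|t|<1$. Factoring it, we obtain
\begin{equation}\label{doubling}
|D(f')|\leq2^{j(n-j)}\cD_Q(h)\qquad(f'\in\mathcal L,\ |f'-f|_h\leq1).
\end{equation}
It remains to find such an $f'$ for which $|D(f')|$ is large.

Choose an orthonormal basis of $S$ in which $f|_S$ is triangular. Let $\eta$ be diagonal in this basis, with entries of modulus at most $1/(4n)$, and zero on the $h$-orthogonal complement of $S$. As $\eta^\dagger$ vanishes on $N$, the endomorphism $f_1=f+\eta+\eta^\dagger$ lies in $\mathcal L$ and has $R_{f_1}=R$. Also $|f_1-f|_h\leq1/2$. Choose the entries of $\eta$ one at a time, so that the roots $\mu_1,\dots,\mu_j$ of $Q_{f_1}$ are at distance at least $c_n$ from each other and from the roots of $R$. For $T=Q_{f_1}R$ we then have
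\begin{equation}\label{derivative}
\prod_a|T'(\mu_a)|\geq c_n\prod_{\alpha,\beta}\max\{|\alpha-\beta|,1\}.
\end{equation}

Let $\xi_a\in V/N$ be a unit eigenvector of $f_1$ for $\mu_a$. Choose a unit vector $v\in S$ with $|C(v,\xi_a)|\geq c_n$ for all $a$. This is possible because each condition fails only on a small part of the unit sphere. Put $B=C(v,\cdot)v\in\mathcal L$. It has norm $1$, kills $N$, and has image in $S$. So adding $tB$ to $f_1$ does not change $T$, and $Bf_1^lB=0$ for all $l$. Hence $T(f_1+tB)=T(f_1)+tL$ for a map $L:V/N\to S$. Expanding the powers of $f_1+tB$ gives
\[
C(L\xi_a,\xi_b)=\frac{T(\mu_a)-T(\mu_b)}{\mu_a-\mu_b}C(v,\xi_a)C(v,\xi_b)=0\quad(a\neq b),\qquad
C(L\xi_a,\xi_a)=T'(\mu_a)C(v,\xi_a)^2 .
\]
Since $|\xi_1\wedge\dots\wedge\xi_j|\leq1$, we get $|\det L|\geq c_n\prod_a|T'(\mu_a)|$. Finally, $\det L$ is the coefficient of $t^j$ in $D(f_1+tB)$. So $|D(f_1+tB)|\geq2^{-j}|\det L|$ for some $t$ with $|t|=1/2$. Combine this with \eqref{doubling} and \eqref{derivative}.
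\end{proof}

\subsection{Slopes}

Let $X=\C$ or $\C^*$, with the standard coordinate. Write $\bar u(\rho)$ for the mean of a function $u$ on $|z|=\rho$, and put
\[
\slope(u)=\lim_{\rho\to\infty}\frac{\bar u(\rho)}{\log\rho}\quad(X=\C),\qquad
\slope(u)=\lim_{\rho\to\infty}\frac{\bar u(\rho)+\bar u(1/\rho)}{\log\rho}\quad(X=\C^*).
\]
If $u\not\equiv-\infty$ is subharmonic on $X$, then $\slope(u)=\frac2\pi\int_X\triangle u\in[0,\infty]$.

A \emph{square factor} will mean a monic $Q\in\mathcal O(X)[\lambda]$ of degree $j\geq1$ such that $P=Q^2R$ in $\mathcal O(X)[\lambda]$. The spaces $S$ and $N$ then form $f$-invariant holomorphic subbundles of $E$. Put
\[
\Phi_Q=\sum_{\alpha,\beta}\log\max\{|\alpha-\beta|,|z|^{-1}\}.
\]

\begin{lem}\label{excslope}
The tuple $\q$ is exceptional if and only if $\slope(\Phi_Q)\leq0$ for some square factor $Q$.
\end{lem}
\begin{proof}
The function $\Psi=\Phi_Q+j(n-j)\log|z|=\sum\log^+|z(\alpha-\beta)|$ is non-negative and subharmonic on $X$. In particular $\slope(\Phi_Q)$ exists. Every root $\lambda$ of $P$ occurs among the $\beta$, and the roots of $P$ sum to zero. Hence $|z\lambda|\leq2e^\Psi$.

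Let $X=\C$. If $\slope(\Phi_Q)<\infty$, then $\Psi(z)\leq3\overline\Psi(2|z|)=O(\log|z|)$. So $P$, $Q$, $R$ and $\q$ are polynomial. In the polynomial case, $\slope(\Phi_Q)$ is the sum in \eqref{degreesum}.

Let $X=\C^*$. Then $\slope(\Phi_Q)=\slope(\Psi)$. If this is at most $0$, then $\Psi$ is harmonic and non-negative, hence constant. So the functions $z\lambda$ are bounded, and $q_j$ is a constant multiple of $(dz/z)^j$. Conversely, if $\q$ has this form and $a/z$ is a multiple root, then $Q=\lambda-a/z$ has constant $\Psi$.
\end{proof}

\subsection{Non-existence}

We use Simpson's main estimate at a puncture, in the form due to Mochizuki \cite[\S7.2]{Moc}; the tame case is in \cite{Sim90}. Let $(E,f\,dz,h)$ be a harmonic bundle on a punctured neighbourhood of $0$ or $\infty$, with meromorphic characteristic polynomial. Pass to a ramified covering on which the eigenvalues are single-valued, and group together those $\lambda,\lambda'$ with $z(\lambda-\lambda')\to0$. Let $E=\bigoplus E_A$ be the corresponding decomposition into sums of generalized eigenspaces. Then, near the puncture, the projections onto the $E_A$ are $h$-bounded, and $|(f-\lambda)|_{E_A}|_h=O(|z|^{-1})$ for $\lambda\in A$.

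\begin{prop}\label{nonexist}
If $(E,\theta(\q))$ has a harmonic metric $h$, then $\q$ is not exceptional.
\end{prop}
\begin{proof}
Let $Q$ be a square factor. As $\det h$ is flat, $\log\cD_Q(h)^2$ is locally the sum of $\log|w_S|_h^2+\log|w_N|_h^2$ and a harmonic function. Here $w_S,w_N$ are holomorphic frames of $\det S,\det N$. The $h$-orthogonal complement of $S$ is nowhere $f$-invariant, because $f$ is regular and has a common eigenvalue on $S$ and $E/S$. So $\triangle\log\cD_Q(h)>0$ by \eqref{CW}, and $\slope(\log\cD_Q(h))>0$.

Suppose now that $\q$ is exceptional, so that the estimate above applies at each end. The rank of $(QR)(f)$ on $E_A$ is the number of roots of $Q$ in $A$. For such a root $\alpha$, its norm on $E_A$ is at most $c\prod_\beta\max\{|\alpha-\beta|,|z|^{-1}\}$. Since $\cD_Q(h)$ is the norm of $\bigwedge^j(QR)(f)$, we get $\log\cD_Q(h)\leq\Phi_Q+O(1)$. Hence $\slope(\Phi_Q)>0$ for every square factor, contrary to Lemma \ref{excslope}.
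\end{proof}

\subsection{Existence}

\begin{prop}\label{exist}
If $\q$ is not exceptional, then $(E,\theta(\q))$ has a complete harmonic metric.
\end{prop}

Following the pattern of \cite{UY,Sim88}, we show that a divergent sequence of solutions would produce a destabilizing subbundle.

\begin{proof}
Apply Theorem \ref{hyperbolic} to $X\setminus\{1,2\}$. Interpolating along the paths $hs^t$, we obtain a smooth compatible metric $h_0$ on $X$ which agrees with that solution outside a compact set $B$. Thus $h_0$ is harmonic outside $B$, and $g_{h_0}\geq cg_*$.

Let $X_i\supset B$ be a smooth exhaustion. Let $h_i=h_0s_i$ be the harmonic metric on $X_i$ with boundary values $h_0$. By \eqref{trs}, $\tr s_i$ is subharmonic outside $B$. It takes its least possible value $n$ on $\partial X_i$. So its maximum $M_i$ is attained on $B$, and $h_i\leq M_ih_0$.

If $M_i$ has a bounded subsequence, we obtain in the limit a compatible harmonic metric mutually bounded with $h_0$. It is complete by Lemma \ref{basic}(1). We assume from now on that $M_i\to\infty$, and show that $\q$ is exceptional.

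\medskip\noindent\emph{Step 1: a square factor.}
Let $D$ be a relatively compact disk. By Lemma \ref{simpson}, $|f|_{h_i}$ is uniformly bounded on $D$, and hence so is $|F(h_i)|_{h_i}$. By \S\ref{dirichlet} and the maximum principle, $h_i$ is uniformly comparable with the flat metric on $D$ having the same boundary values. So there are holomorphic isomorphisms $\Gamma_i:E|_D\to\mathcal O_D^n$ with
\[
c^{-1}|\Gamma_iv|^2\leq M_i^{-1}|v|_{h_i}^2\leq c|\Gamma_iv|^2 ,
\]
where $c$ is independent of $i$. Cover $X$ by countably many such disks. By Montel's theorem, we may assume that $\Gamma_i$ converges locally uniformly to some $\Gamma$ on each of them. The space
\[
N_x=\ker\Gamma(x)=\{v\in E_x\mid M_i^{-1}|v|_{h_i}^2\to0\}
\]
does not depend on the disk. It has three properties.
\begin{itemize}
\item It is $f$-invariant, since $|f|_{h_i}$ is bounded.
\item It contains its $C$-orthogonal. Indeed, $C^{-1}\in E\otimes E$ has $h_i$-norm $\sqrt n$, so $(\Gamma\otimes\Gamma)C^{-1}=0$.
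\item It is a proper subspace at a limit of points of $B$ where $\tr s_i=M_i$.
\end{itemize}
Outside a closed discrete set $Z$, the $N_x$ thus form a holomorphic subbundle $N$ of corank $j\geq1$. Let $Q$ be the characteristic polynomial of $f$ on $E/N$. Its coefficients are locally bounded, so they extend across $Z$. Since $f$ is regular, $N=\operatorname{im}Q(f)$, and its $C$-orthogonal is $\ker Q(f)=\operatorname{im}(P/Q)(f)$. The second property says that $Q$ divides $P/Q$. So $Q$ is a square factor.

\medskip\noindent\emph{Step 2: a subharmonic function.}
Put $u_i=\log(M_i^{-j}|W_j|_{h_i}^2)$. These functions are locally uniformly bounded above. Applying \eqref{CW} to $F_j$ gives
\[
\triangle u_i\geq-\tau_i^2,\qquad \tau_i=\frac{|W_{j-1}|_{h_i}|W_{j+1}|_{h_i}}{|W_j|_{h_i}^2}\leq|f|_{h_i}.
\]
At $x\notin Z$, the vectors $e_1,\dots,e_j$ form a basis of $E_x/N_x$. So $u_i(x)$ is bounded below, whereas $M_i^{-j-1}|W_{j+1}|_{h_i}^2\to0$. Hence $\tau_i(x)\to0$, and $\tau_i^2\to0$ in $L^1_{\rm loc}$ by dominated convergence. Locally, the functions $u_i+c|z|^2$ are subharmonic. By the compactness theorem for subharmonic functions, a subsequence of $u_i$ converges in $L^1_{\rm loc}$ and almost everywhere. The limit $u$ is subharmonic on $X$.

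At $x\notin Z$, replace $e_1,\dots,e_j$ by their components $h_0$-orthogonal to $N_x$. This changes $e^{u_i(x)}$ by $o(1)$. Since $h_i\leq M_ih_0$, \eqref{quotient} gives
\[
e^u\leq|W_j|_{h_0,E/N}^2=\cD_Q(h_0)^{-1}.
\]
This holds almost everywhere, and hence everywhere, as the right side is continuous. Now use Proposition \ref{lower} and $g_{h_0}\geq cg_*$. Near the ends we obtain
\[
u\leq-\Phi_Q+O\bigl(\log\bigl|\log|z|\bigr|\bigr).
\]
Thus $\slope(\Phi_Q)\leq-\slope(u)\leq0$, and $\q$ is exceptional by Lemma \ref{excslope}.
\end{proof}

\section{Non-uniqueness of weakly dominant metrics on the unit disk}\label{S7}

\begin{thm}\label{counter}
Let $n\geq3$, $\epsilon>0$ and $X=\D$. There is a tuple $\q$ with $|q_j|_{g_X}=O(\exp(r^{1+\epsilon}))$ for which some compatible harmonic metric weakly dominates $h_X$ and is not complete. In particular, this metric differs from $h^c$.
\end{thm}

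The construction uses a singular measure on a Beurling--Carleson set. This choice is suggested by Ivrii's description \cite{Ivr} of the nearly maximal solutions of the Gauss curvature equation.

\subsection{Two harmonic functions}

Put $a=1+\epsilon/2$. Let $\Lambda\subset\partial\D$ be the symmetric Cantor set whose $l$-th generation consists of $2^l$ arcs of length $\ell_l=2^{-l}(l+1)^{-a}$. Let $\nu$ be the probability measure giving each of these arcs mass $2^{-l}$. It is singular. Let $H>0$ be its Poisson integral, and put $d(z)=\operatorname{dist}(z,\Lambda)$.

An arc of length at most $\ell_l$ meets at most two arcs of generation $l$. So $\nu(I)\leq c|I|\log^a(e+|I|^{-1})$ for every arc $I$. Decomposing the Poisson kernel dyadically gives the first of the following bounds, and the second is immediate:
\begin{equation}\label{Hbounds}
H\leq c(1+r)^a,\qquad H(z)\leq2(1-|z|)/d(z)^2 .
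\end{equation}
The set $\{d\leq\ell_l\}\cap\partial\D$ has length $O((l+1)^{-a})$, and $\ell_l/\ell_{l+1}$ is bounded. Hence $\log(2/d)$ is integrable on $\partial\D$. Let $H_1$ be its Poisson integral. For $\zeta\in\Lambda$, the function $\log(2/|z-\zeta|)$ is the Poisson integral of its boundary values. Taking the supremum over $\zeta$, we obtain
\begin{equation}\label{H1}
H_1\geq\log(2/d)\geq0\quad\text{on }\D .
\end{equation}

\subsection{Proof of Theorem \ref{counter}}

Choose a holomorphic function $\omega$ with $|\omega|=e^H$. Put $b_1=b_n=n-2$ and $b_k=-2$ for $1<k<n$. Define
\[
f'e_k=e_{k+1}+b_k\omega e_k\qquad(e_{n+1}=0).
\]
This is trace-free and $C$-self-adjoint. Let $\q$ be the tuple for which $f$ has the same characteristic polynomial,
\[
P=(\lambda-(n-2)\omega)^2(\lambda+2\omega)^{n-2}.
\]
Each $q_j$ is a constant multiple of $(\omega\,dz)^j$, so $\q$ has the required growth by \eqref{Hbounds}. The map $f'^le_1\mapsto f^le_1$ $(0\leq l<n)$ is holomorphic, upper triangular and unipotent, and it intertwines $f'$ with $f$. It preserves $C$, because $f'$ also satisfies \eqref{moments}. So it preserves compatibility and weak domination, and we may work with $f'$.

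Let $h_i$ be the harmonic metric for $f'dz$ on $X_i=\{|z|<1-2^{-i}\}$ with boundary values $h_X$. By the domination principle \cite[Proposition 3.7]{LM3}, these boundary values force $h_i$ to weakly dominate $h_X$. That principle applies to any Higgs field which maps $F_k$ to $F_{k+1}\otimes K_X$ and has graded part $\theta(\boldsymbol0)$. As in Theorem \ref{hyperbolic}, a subsequence converges to a compatible harmonic metric $h$ which weakly dominates $h_X$.

Take $Q=\lambda-(n-2)\omega$ in \S\ref{linalg}. Then $S$ is spanned by $e_n$, and $\cD_Q(h_i)=|e_n|_{h_i}^2$ by \eqref{quotient}. The function $u_i=\log\cD_Q(h_i)$ is subharmonic by \eqref{CW}. Put $\Omega=\{z\in\D\mid1-|z|>d(z)^2\}$. We claim that, with $c$ independent of $i$,
\begin{equation}\label{outside}
u_i\leq(n-1)\log\frac1{1-|z|}+c\qquad\text{on }\partial X_i\cup(X_i\setminus\Omega).
\end{equation}
On $\partial X_i$ this follows from the boundary condition. If $z\notin\Omega$, then \eqref{Hbounds} gives $H\leq12$ on the disk of radius $(1-|z|)/2$ about $z$. Lemma \ref{simpson} then gives $|f'|_{h_i}(z)\leq c/(1-|z|)$. Since $\cD_Q(h_i)\leq(2|f'|_{h_i})^{n-1}$, the claim follows.

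On the closure of $\Omega$ in $\D$, we have $-\log(1-|z|)\leq2H_1$ by \eqref{H1}. By \eqref{outside} and the maximum principle, $u_i\leq2(n-1)H_1+c$ on $\Omega\cap X_i$. Therefore
\[
\log\cD_Q(h)\leq2(n-1)H_1+c\quad\text{on }\Omega .
\]
Suppose that $h$ were complete. Then $\delta_h\geq1$ by Corollary \ref{schwarz}, and Proposition \ref{lower} gives $\cD_Q(h)\geq c_ne^H$. Since $H\leq2$ outside $\Omega$, we would have $H\leq2(n-1)H_1+c$ on all of $\D$. By the Herglotz representation, $\nu$ would be dominated by an absolutely continuous measure. This is impossible, as $\nu$ is singular.\qed

\end{document}
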